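\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Curvature bounds on complex products]{Curvature bounds on complex products: a proof in one complex variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be complex manifolds of positive dimensions. We give a short proof that $X\times Y$ carries no complete K\"ahler metric with Ricci curvature $\ge -A(1+r^2)^\gamma$ and holomorphic bisectional curvature $\le -B(1+r^2)^{-\delta}$, if either (i) $\gamma=1$ and $\delta=0$, or (ii) $\gamma,\delta\ge0$ and $\gamma+2\delta<1$. Here $A\ge0$, $B>0$ and $r$ is the distance from a point. This recovers both parts of a theorem of Tam and Yu, and removes their hypothesis of nonpositive sectional curvature in (ii). The proof uses the second variation of energy and the second derivative test on a disc.
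\end{abstract}

\maketitle

\section{Introduction}

In \cite{TY}, Tam and Yu established the following obstruction to negative curvature on products. Manifolds are assumed to be connected, and $r$ is the distance from a fixed point $o$.

\begin{thm}[Tam--Yu]\label{thm-TY}
Let $X$, $Y$ be complex manifolds of positive dimensions, and let $A\ge 0$, $B>0$. No complete K\"ahler metric on $X\times Y$ satisfies either of the following:
\begin{enumerate}
\item[(i)] $\Ric\ge -A(1+r)^2$, and the holomorphic bisectional curvature is at most $-B$;
\item[(ii)] $\Ric\ge -A(1+r^2)^\gamma$, the holomorphic bisectional curvature is at most $-B(1+r^2)^{-\delta}$, and the sectional curvature is nonpositive, where $\gamma\ge0$, $\delta>0$ and $\gamma+2\delta<1$.
\end{enumerate}
\end{thm}

Negatively pinched bisectional curvature had been ruled out by Yang \cite{Yang} on the polydisc and by Seshadri and Zheng \cite{SZ} on all products; see also \cite{Zheng,Seshadri,Tosatti}. Fan, Tam and Yu \cite{FTY} extended Theorem \ref{thm-TY} to almost Hermitian metrics by the method of \cite{TY}, keeping the sectional curvature hypothesis in (ii). Some lower curvature bound is necessary in (i): answering a question of Mok, Broder and Gaussier \cite{BG} recently constructed complete K\"ahler metrics on polydiscs with bisectional curvature at most $-1$.

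The proof of (i) in \cite{TY} combines a local form of Yau's Schwarz lemma \cite{Yau}, volume comparison, a coarea estimate for the volume growth of a slice, and a maximum principle of Takegoshi. The proof of (ii) needs a further, weighted Schwarz lemma, which depends on the convexity of $r^2$ on the universal cover. In this note we dispense with all of these and treat both cases by one argument. It gives the following:

\begin{thm}\label{thm-main}
Let $X$, $Y$ be complex manifolds of positive dimensions. Let $A,\gamma,\delta\ge0$ and $B>0$, and suppose that either $(\gamma,\delta)=(1,0)$ or $\gamma+2\delta<1$. Then no complete K\"ahler metric on $M=X\times Y$ has
\begin{equation}\label{eq-hyp}
\Ric\ge -A(1+r^2)^\gamma
\quad\text{and}\quad
\operatorname{Bisec}\le -B(1+r^2)^{-\delta}.
\end{equation}
\end{thm}

Since $(1+r)^2\le2(1+r^2)$, this contains both parts of Theorem \ref{thm-TY}.

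The idea is as follows. When the bisectional curvature is nonpositive, a lower bound for the Ricci curvature is also a lower bound for each bisectional curvature. It therefore controls the Laplacian of $r^2$ along every holomorphic disc, and one can work on discs throughout. We fix a nonzero vector $V$ tangent to $Y$ and estimate its length on the slice $X\times\{q\}$. The second derivative test on a disc in the $Y$ direction shows that $|V|^2$, divided by a suitable power of $a+r^2$, attains a maximum on the slice. The same test on a disc in the $X$ direction shows that it cannot.

The ingredients have the following sources. The vector $V$, viewed as a holomorphic section over the slice, and the weights given by powers of $a+r^2$ with $a$ large, come from \cite{TY}. Bounding the metric in the $Y$ direction by the Schwarz lemma on a disc is a step in \cite{SZ}, which builds on \cite{Yang}; we carry it out by Ahlfors' argument \cite{Ahlfors}. Lemma \ref{lem-barrier} is a rough form of the complex Hessian comparison theorem (see \cite{LW}), phrased with barriers as in Calabi \cite{Calabi}. Using the ambient distance to obtain a maximum principle on a closed submanifold is also a familiar device (see \cite{PRS}). Our contribution is to reduce the whole theorem to Lemma \ref{lem-max}.

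The proof occupies Section 2. It quotes only textbook facts.

\section{Proof of Theorem \ref{thm-main}}

We use real tangent vectors, and put
\[
K(v,w)=\la R(v,w)w,v\ra,\qquad H(v,w)=\la R(v,Jv)Jw,w\ra .
\]
The bisectional curvature is $H(v,w)$ for unit vectors $v,w$. On a K\"ahler manifold (see \cite{GK}),
\[
H(v,w)=K(w,v)+K(Jw,v),\qquad \Ric(v,v)=\sum_k H(v,e_k),
\]
where $\{e_k,Je_k\}$ is any orthonormal basis. If $H\le0$, then taking $e_1$ in the direction of $w$ gives
\begin{equation}\label{eq-ric}
H(v,w)\ge \Ric(v,v)\,|w|^2 .
\end{equation}

Let $\D\subset\C$ be the unit disc, with coordinate $z=z_1+\sqrt{-1}z_2$ and \emph{Euclidean} Laplacian $\Delta=\partial_1^2+\partial_2^2$. For a holomorphic map $c:\D\to M$ write $c_i=dc(\partial_i)$, so that $c_2=Jc_1$, and write $\nabla_i$ for the covariant derivatives along $c$. A vector field $V$ along $c$ is holomorphic if its complex components in holomorphic coordinates are holomorphic functions of $z$; equivalently, $\nabla_2V=J\nabla_1V$. The field $c_1$ is an example, and hence
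\begin{equation}\label{eq-harm}
\nabla_1c_1+\nabla_2c_2=0 .
\end{equation}
If $V$ is holomorphic and nowhere zero, we have the standard inequality
\begin{equation}\label{eq-bochner}
\Delta\log|V|^2\ge -2H(c_1,V)/|V|^2 .
\end{equation}
Indeed, $(\nabla_1\nabla_1+\nabla_2\nabla_2)V=-JR(c_1,Jc_1)V$, so $\Delta|V|^2=4|\nabla_1V|^2-2H(c_1,V)$, while the Euclidean gradient of $|V|^2$ has squared length
\[
4\la\nabla_1V,V\ra^2+4\la\nabla_1V,JV\ra^2\le4|\nabla_1V|^2|V|^2 .
\]

We need two lemmas. In both, $M$ is any complete K\"ahler manifold satisfying \eqref{eq-hyp}, with constants as in Theorem \ref{thm-main}. The first replaces $r^2$, which need not be smooth, by the energy of a family of curves.

\begin{lem}\label{lem-barrier}
Let $c:\D\to M$ be holomorphic, $z_0\in\D$ and $\ell=r(c(z_0))$. There is a smooth function $b$ near $z_0$ such that $b\ge r^2\circ c$, $b(z_0)=\ell^2$ and
\[
\Delta b(z_0)\le (A+8)(1+\ell^2)^{\frac{1+\gamma}2}\,|c_1(z_0)|^2 .
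\]
\end{lem}

\begin{proof}
Put $L=(1+\ell^2)^{(1+\gamma)/2}\ge1$ and choose an integer $N$ with $L\le N\le2L$. Let $\sigma:[0,1]\to M$ be a minimizing geodesic from $o$ to $p=c(z_0)$, constant if $p=o$. Let $P_s$ be parallel transport along $\sigma$ from $p$ to $\sigma(s)$. For $z$ near $z_0$ define
\[
\sigma_z(s)=\exp_{\sigma(s)}\bigl(s^NP_s\exp_p^{-1}c(z)\bigr),\qquad
b(z)=\int_0^1|\dot\sigma_z|^2\,ds ,
\]
where $\exp_p^{-1}$ is the local inverse near $p$. The curve $\sigma_z$ joins $o$ to $c(z)$, and $\sigma_{z_0}=\sigma$. Hence $b\ge r^2\circ c$, with equality at $z_0$.

The variation fields at $z_0$ in the directions $\partial_1$ and $\partial_2$ are $W=s^NP_sc_1(z_0)$ and $JW$. Adding the second variation formulas for these two directions gives
\[
\tfrac12\Delta b(z_0)=\int_0^1\bigl(2|\nabla_sW|^2-H(\dot\sigma,W)\bigr)\,ds
+\bigl\la(\nabla_1c_1+\nabla_2c_2)(z_0),\dot\sigma(1)\bigr\ra .
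\]
The last term vanishes by \eqref{eq-harm}. Along $\sigma$ we have $|\dot\sigma|=\ell$ and $r\le\ell$, so \eqref{eq-ric} and \eqref{eq-hyp} give
\[
-H(\dot\sigma,W)\le A(1+\ell^2)^\gamma\ell^2|W|^2\le AL^2|W|^2 .
\]
Therefore
\[
\Delta b(z_0)\le\Bigl(\frac{4N^2}{2N-1}+\frac{2AL^2}{2N+1}\Bigr)|c_1(z_0)|^2
\le (8+A)L\,|c_1(z_0)|^2 . \qedhere
\]
\end{proof}

Now fix constants $a\ge1$ and $\theta>\delta$ such that the function $\rho=a+r^2$ satisfies
\begin{equation}\label{eq-choice}
\theta(A+8)\,\rho^{\frac{\gamma-1}2}\le B\rho^{-\delta}\quad\text{on }M .
\end{equation}
If $(\gamma,\delta)=(1,0)$, take $a=1$ and $\theta=B/(A+8)$. If $\gamma+2\delta<1$, take $\theta=1$ and $a$ so large that $A+8\le Ba^{(1-\gamma-2\delta)/2}$. This is the only place where the two cases differ. Along a disc $c$ we write $\rho$ for $\rho\circ c$.

\begin{lem}\label{lem-max}
Let $V$ be a nowhere zero holomorphic vector field along a holomorphic map $c:\D\to M$. Let $\varphi$ be a smooth real function on $\D$, and let $0\le\tau\le\theta$. At any local maximum point of $e^{-\varphi}\rho^{-\tau}|V|^2$ we have
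\[
B\rho^{-\delta}|c_1|^2\le\Delta\varphi .
\]
\end{lem}

\begin{proof}
Let $z_0$ be such a point, and take $b$ from Lemma \ref{lem-barrier}. Since $a+b\ge\rho$ with equality at $z_0$, the smooth function $\log|V|^2-\tau\log(a+b)-\varphi$ also has a local maximum at $z_0$. We use $\Delta\log(a+b)\le\Delta b/(a+b)$ and $1+r^2\le\rho$. By \eqref{eq-bochner}, \eqref{eq-hyp}, Lemma \ref{lem-barrier} and \eqref{eq-choice}, at $z_0$,
\begin{align*}
\Delta\varphi&\ge\Delta\log|V|^2-\tau\,\frac{\Delta b}{\rho}\\
&\ge\Bigl(2B\rho^{-\delta}-\theta(A+8)\rho^{\frac{\gamma-1}2}\Bigr)|c_1|^2
\ge B\rho^{-\delta}|c_1|^2 . \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that $M=X\times Y$ has such a metric. Choose a holomorphic embedding $j$ of a neighborhood of $\overline\D$ into $Y$, and put $q=j(0)$. For $x\in X$ let
\[
V(x)=\bigl(0,\,dj_0(\partial_1)\bigr)\in T_{(x,q)}M ,
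\]
a nonzero vector.

First fix $x\in X$ and consider the disc $c(z)=(x,j(z))$. The function
\[
F(z)=(1-|z|^2)^2\rho^{-\delta}|c_1|^2
\]
is continuous on $\overline\D$, positive inside and zero on the boundary. So it attains its maximum at some $z_0\in\D$. Apply Lemma \ref{lem-max} to the field $c_1$, with $\tau=\delta$ and $\varphi=-2\log(1-|z|^2)$. Since $\Delta\varphi=8(1-|z|^2)^{-2}$, we get $F(0)\le F(z_0)\le 8/B$. As $c_1(0)=V(x)$, this gives
\[
f(x):=\rho(x,q)^{-\theta}|V(x)|^2\le\frac8B\,\rho(x,q)^{\delta-\theta}
\qquad\text{for all }x\in X .
\]

The metric is complete and $X\times\{q\}$ is closed in $M$, so $\rho(\cdot,q)$ is a proper function on $X$. Since $\theta>\delta$, the positive continuous function $f$ attains its maximum at some $x_0\in X$. Choose a holomorphic embedding $\xi:\D\to X$ with $\xi(0)=x_0$, and now consider the disc $c(z)=(\xi(z),q)$. The field $V\circ\xi$ has constant components in product coordinates, so it is holomorphic along $c$. Lemma \ref{lem-max}, with $\tau=\theta$ and $\varphi=0$, gives $B\rho^{-\delta}|c_1|^2\le0$ at $z=0$. This is impossible because $c_1(0)\ne0$.
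\end{proof}

\begin{rem}
The proof uses the product structure only over one small disc in $Y$. It therefore applies without change to the total space of any locally trivial holomorphic fibre bundle with base and fibre of positive dimensions. For negatively pinched bisectional curvature, this extension is \cite[Proposition 2]{SZ}.
\end{rem}

\begin{rem}
On the borderline $\gamma+2\delta=1$, inequality \eqref{eq-choice} holds with $a=1$ and $\theta=B/(A+8)$. So the conclusion of Theorem \ref{thm-main} remains true there whenever $\delta(A+8)<B$, with the curvatures normalized as above.
\end{rem}

\end{document}
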